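\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\Lambda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title{Solids in smooth cubic sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic sixfold, Fermat cubic, linear subspace, Eckardt point,
spherical code, quadric bundle, flecnodal divisor}
\subjclass[2020]{Primary: 14J70; Secondary: 14N20, 14N25}

\begin{document}

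\begin{abstract}
We prove that a smooth complex cubic hypersurface in $\PP^7$ contains at most
$8505$ projective $3$-spaces, and that only the Fermat cubic attains this
bound. This is the next term after the $27$ lines in a cubic surface and the
$405$ planes in a cubic fourfold. In place of the period map and the Niemeier
lattices, which are not available in this dimension, we use a spherical code in
$\R^{70}$ and lines on septic surfaces. We also obtain an inductive bound, valid
in every even dimension, for cubics with an Eckardt point.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$ throughout.

\subsection{Counting linear spaces}
A smooth hypersurface $X\subset\PP^{2m+1}$ of degree at least $3$ contains
finitely many $m$-planes (see Starr's appendix to \cite{BHB}). We denote their
number by $N(X)$. For a cubic surface $N(X)=27$. In all other cases with $m\ge1$,
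a general $X$ contains no $m$-planes, and the classical problem is to find the
maximum of $N(X)$.

For quartic surfaces the maximum is $64$, see \cite{Segre,RS,DIS}. Starting from
the Fermat quartic, A.~Degtyarev \cite{Deg:models} used Niemeier lattices to
study smooth models of $K3$-surfaces of maximal Picard rank. He found that the
surfaces of small discriminant carry many lines, and he conjectured sharp bounds
for several polarizations. The technique was later used to count tritangents to
plane sextics \cite{Deg:sextics} and planes in cubic fourfolds.

\begin{theorem}[Degtyarev, Itenberg, Ottem {\cite[Theorem 1.1]{DIO}}]\label{th.DIO}
The Fermat cubic fourfold contains $405$ planes. Any other smooth cubic fourfold
contains at most $357$ planes.
\end{theorem}

Here and below, hypersurfaces are considered up to projective equivalence. The
proof of Theorem~\ref{th.DIO} depends on the fact that the Hodge structure of a
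cubic fourfold is of $K3$ type, so that the Torelli theorem and the description
of the image of the period map turn the question into one about lattices. For
hypersurfaces of higher degree there are upper bounds (see \cite{BM} and the
references there), but they are far from the known examples.

\subsection{Cubic sixfolds}
The \emph{Fermat cubic} $z_0^3+\dots+z_{2m+1}^3=0$ contains the $m$-planes
\begin{equation}\label{eq.standard}
z_{a_i}=\zeta_iz_{b_i},\qquad \zeta_i^3=-1,\qquad i=0,\dots,m,
\end{equation}
where the pairs $\{a_i,b_i\}$ partition the set of indices. There are
$(2m+1)!!\,3^{m+1}$ of them, which is $27$, $405$, $8505$, $229635$ for
$m=1,2,3,4$. We call a $3$-plane a \emph{solid}. Our principal result is the
following theorem.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
The Fermat cubic sixfold contains exactly $8505$ solids. Any other smooth cubic
$X\subset\PP^7$ contains at most $8450$ solids.
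\end{theorem}

A cubic sixfold has $h^{4,2}=8$, so that its Hodge structure is not of $K3$ type.
We know of no earlier sharp bound of this kind, in characteristic zero, for
hypersurfaces of dimension greater than~$4$.

\subsection{Eckardt points}
A point $e\in X$ is an \emph{Eckardt point} if the tangent hyperplane section at
$e$ is a cone with vertex $e$. The base of this cone is a smooth cubic of
dimension $\dim X-2$. Theorem~\ref{th.main} is deduced from two statements.

\begin{theorem}[see \S\ref{proof.Eckardt}]\label{th.Eckardt}
Let $X\subset\PP^{2m+1}$, $m\ge2$, be a smooth cubic with an Eckardt point, and
let $Z\subset\PP^{2m-1}$ be the base of the corresponding cone. Then
\[
N(X)\le3(2m+1)N(Z).
\]
If $Z$ is the Fermat cubic and equality holds, then $X$ is the Fermat cubic.
\end{theorem}

\begin{theorem}[see \S\ref{proof.free}]\label{th.free}
A smooth cubic sixfold without Eckardt points contains at most $8450$ solids.
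\end{theorem}

These two theorems are proved without machine computation. The computer-aided
Theorem~\ref{th.DIO} enters only when we apply Theorem~\ref{th.Eckardt} with
$m=3$. Taking $m=4$, we obtain the following consequence of
Theorem~\ref{th.main}.

\begin{corollary}
A smooth cubic eightfold with an Eckardt point contains at most $229635$
four-planes, with equality only for the Fermat cubic. \qed
\end{corollary}

We expect the Fermat cubic to be the unique maximum for all $m\ge2$. By
Theorem~\ref{th.Eckardt}, a counterexample of the smallest dimension would have
no Eckardt points; we do not exclude such cubics for $m\ge4$. Nor do we claim
that the bound $8450$ is sharp.

\subsection{Idea of the proof}
The primitive classes of the solids in a sixfold form a spherical code in
$\R^{70}$. We apply the linear programming method of Delsarte, Goethals, and
Seidel \cite{DGS} with a quadratic polynomial, for which it amounts to Welch's
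inequality \cite{Welch}. This bounds $N(X)$ in terms of the average number of
solids that meet a given one in a line or a plane. For the Fermat cubic the
resulting inequality is an equality.

It remains to count these nearby solids. The projection from a solid is a quadric
bundle (cf.\ \cite{Beauville}), whose discriminant is a surface
$\Delta\subset\PP^3$ of degree~$7$. The solids meeting the given one in a plane
correspond to the triple points of $\Delta$, and those meeting it in a line give
rise to lines in $\Delta$. A plane component of $\Delta$ can only come from an
Eckardt point. If there is none, we show that $\Delta$ has at most $16$ triple
points, and we bound the number of lines by means of Salmon's flecnodal divisor.

\subsection{Contents of the paper}
Section~\ref{S.prelim} collects the facts on quadrics and surfaces that we need.
Theorem~\ref{th.Eckardt} is proved in \S\ref{S.Eckardt}. In \S\ref{S.reduction},
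Theorem~\ref{th.free} is reduced to an inequality for a single solid. The
discriminant is studied in \S\ref{S.discriminant}, its triple points are counted
in \S\ref{S.triple}, and the proofs are completed in \S\ref{S.proofs}.

\section{Preliminaries}\label{S.prelim}

\subsection{Linear sections}\label{s.sections}
Let $X=\{F=0\}\subset\PP(V)$ be a smooth cubic. We use the same letter for a
subspace of $V$ and for its projectivization. The gradient
$dF\colon\PP(V)\to\PP(V^*)$ is a finite morphism. It maps the singular locus of a
linear section $X\cap B$ to the annihilator of $B$. Hence,
\begin{equation}\label{eq.sing}
\dim\Sing(X\cap B)<\operatorname{codim}B.
\end{equation}

\subsection{Systems of quadrics}
A $k$-dimensional space $J$ of quadratic forms in $k$ variables is \emph{regular}
if its members have no nontrivial common zero. Restricting to the kernel of $r$
linear forms, we see that
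\begin{equation}\label{eq.regular}
\dim\bigl(J\cap(l_1,\dots,l_r)\bigr)\le r
\quad\text{for any linear forms $l_1,\dots,l_r$}.
\end{equation}
A regular pencil of binary forms is spanned by two squares.

\begin{lemma}\label{lem.squares}
Let $J$ be a regular system in $k$ variables.
\begin{enumerate}
\item Pairwise non-proportional nonzero linear forms whose squares lie in $J$ are
linearly independent.
\item Let $q\notin J$ be a quadratic form. Then either $q+J$ contains at most
$k+1$ squares, or there is a two-dimensional space $U$ of linear forms such that
$\Sym^2U\subset\C q+J$ and at most $k-2$ squares in $q+J$ lie outside $\Sym^2U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the linear forms whose squares lie in $J$ (respectively, in $q+J$), choose
a basis $l_1,\dots,l_r$ for their span $L$. By \eqref{eq.regular}, we have
$\dim(J\cap\Sym^2L)\le r$. In case (1), this intersection is therefore spanned by
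the $l_i^2$, and it contains no other squares.

In case (2), we have $\dim\bigl((\C q+J)\cap\Sym^2L\bigr)\le r+1$. Hence, for all
forms $l=\sum a_il_i$ with $l^2\in q+J$, the vectors $(a_ia_j)_{i<j}$ lie in one
one-dimensional space. If some $l$ has at least three nonzero coefficients, this
vector determines $l$ up to a factor, and there are $r+1$ squares. If some $l$
has exactly two, say $a_1$ and $a_2$, we take $U=\langle l_1,l_2\rangle$.
Otherwise, there are $r$ squares.
\end{proof}

\subsection{The flecnodal divisor (see \cite{Kollar})}
Let $D=\{f=0\}\subset\PP^3$ be an irreducible surface of degree $d$. The resultant
of the Taylor terms of $f$ of orders $1$, $2$, $3$ has degrees $6$, $3$, $2$ in
these terms. It does not change if multiples of the lower terms are added to the
higher ones. Thus, on $D$, it is multiplied by $g^{11}$ when $f$ is multiplied by
a function $g$, and it is a section of
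$\cO_D(11d)\otimes\omega_{\PP^3}^{\otimes6}=\cO_D(11d-24)$. This section vanishes
on each line in $D$. By the theorem of Monge, Salmon, and Cayley
\cite[Theorem 13]{Kollar}, it is not identically zero unless $D$ is ruled.

A double curve of $D$ is \emph{ordinary} if, at its general point, $D$ consists
of two smooth transversal sheets.

\begin{lemma}\label{lem.flecnodal}
Assume that $D$ is not ruled, and let $\Gamma$ be a union of ordinary double
curves of $D$, of total degree $\delta\ge0$. Then the number of lines in $D$ that
are not contained in $\Gamma$ is at most $d(11d-24)-22\delta$.
\end{lemma}

\begin{proof}
At a general point of $\Gamma$ we have $f=f_1f_2$, and on the sheet $f_1=0$ the
resultant is divisible by $f_2^{11}$. Hence, on the normalization of $D$, its
divisor contains with multiplicity at least $11$ the preimage of $\Gamma$, which
has degree $2\delta$.
\end{proof}

\section{Cubics with an Eckardt point}\label{S.Eckardt}

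\subsection{The projection from an Eckardt point}
Let $X$ and $Z$ be as in Theorem~\ref{th.Eckardt}. Completing a square, we can
write
\[
F=x^2y+G(y,z),\qquad z\in\C^{2m},\qquad Z=\{G(0,z)=0\},
\]
with the Eckardt point $e=\{y=z=0\}$. The $m$-planes of $X$ in the hyperplane
$\{y=0\}$ are the cones with vertex $e$ over the $(m-1)$-planes $\Pi\subset Z$.
Any other $m$-plane misses $e$ and projects from $e$ to an $m$-plane
$W\subset\PP^{2m}$, which meets $\{y=0\}$ in an $(m-1)$-plane $\Pi\subset Z$.

Fix $\Pi$ and choose coordinates $z=(u,w)$ so that $\Pi=\{w=0\}$. Then
$W=\{w=yp\}$ for some $p\in\C^m$, and
\begin{equation}\label{eq.residual}
G(y,u,yp)=y\bigl(A_p(u)+2y\,b_p(u)+y^2c_p\bigr),
\end{equation}
where $A$, $b$, $c$ have degree at most $1$, $2$, $3$ in $p$, respectively. The
form $A_p$ runs through a coset $A_0+J_\Pi$, where $J_\Pi$ is spanned by the
derivatives $\partial G/\partial w_i$ restricted to $\Pi$. Since $Z$ is smooth,
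the system $J_\Pi$ is regular. The space $W$ is the image of an $m$-plane in $X$
if and only if the second factor in \eqref{eq.residual} is a square. This square
is nonzero, as $X$ contains no $(m+1)$-planes, so that there are two such
$m$-planes. Denoting by $s(\Pi)$ the number of these values of $p$, we have
\begin{equation}\label{eq.count}
N(X)=\sum_{\Pi\subset Z}\bigl(1+2s(\Pi)\bigr).
\end{equation}
In particular, $s(\Pi)$ is finite. If $A_0\in J_\Pi$, we translate $p$ so that
$A_0=0$.

\begin{lemma}\label{lem.s}
One has
\[
s(\Pi)\le
\begin{cases}
m+4&\text{if $A_0\notin J_\Pi$},\\
2m+2&\text{if $A_0=0$ and $b_0\ne0$},\\
3m+1&\text{if $A_0=0$ and $b_0=0$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
For each solution $p$, the form $A_p$ is a square. Let $A_0\notin J_\Pi$. In view
of Lemma~\ref{lem.squares}(2), it suffices to show that, if
$\Sym^2U\subset\C A_0+J_\Pi$, then at most six solutions have $A_p\in\Sym^2U$.
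Homogenize $A$, $b$, $c$. The points where $A=l^2$, $l\in U$, form a conic, on
which $b$ and $c$ are forms of degree $4$ and $6$ in $l$. The conditions are
$b=\beta l$ and $c=\beta^2$ for some $\beta$. If $b\wedge l$ is not identically
zero, there are at most five solutions. Otherwise, $\beta$ is a cubic form in $l$
and the solutions are roots of the sextic $c-\beta^2$, which is nonzero since
$s(\Pi)$ is finite.

Let $A_0=0$. By Lemma~\ref{lem.squares}(1), we can assume that the squares in
$J_\Pi$ are the multiples of $u_1^2,\dots,u_r^2$, $r\le m$. All solutions lie on
the lines $A_p=\tau u_i^2$, $\tau\in\C$, or at the origin. For $\tau\ne0$, the
conditions are $b_p=\beta u_i$ and $\beta^2=\tau c_p$. If $b_p$ is not a multiple
of $u_i$ identically on the $i$-th line, there are at most two solutions
$\tau\ne0$. Otherwise, we have one nontrivial equation of degree at most~$4$.

If $b_0\ne0$, the latter happens for at most one $i$, and $p=0$ is not a
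solution; hence, $s(\Pi)\le4+2(m-1)$. If $b_0=0$, each of the quartic equations
has the root $\tau=0$, and $s(\Pi)\le3m+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.Eckardt}}\label{proof.Eckardt}
Since $m\ge2$, the first two bounds in Lemma~\ref{lem.s} are less than the third,
and the inequality follows from \eqref{eq.count}.

Let $Z$ be the Fermat cubic. After a change of variables $z_i\mapsto z_i+a_iy$,
we have
\[
G=\sum z_i^3+y\,q(z)+y^2l(z)+cy^3,\qquad q=\sum_{i<j}q_{ij}z_iz_j.
\]
If $q=l=0$, then $X$ is the Fermat cubic, since $x^2y+cy^3$ is a sum of two
cubes. Otherwise, consider the $3^m$ spaces
$\Pi=\{z_{2i}=\zeta_iz_{2i-1}\}$, $\zeta_i^3=-1$. For each of them, $J_\Pi$ is
spanned by the squares $z_{2i-1}^2$ and $A_0=q|_\Pi$.

If $q\ne0$, renumber the coordinates so that $q_{13}\ne0$. The coefficient of
$z_1z_3$ in $A_0$ is
$q_{13}+\zeta_1q_{23}+\zeta_2q_{14}+\zeta_1\zeta_2q_{24}$, and it is nonzero for
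at least four of the nine pairs $(\zeta_1,\zeta_2)$. Thus, at least
$4\cdot3^{m-2}$ spaces $\Pi$ have $s(\Pi)\le m+4$. If $q=0$ and $l\ne0$, then
$2b_0=l|_\Pi$ is nonzero for at least $2\cdot3^{m-1}$ spaces $\Pi$, and these have
$s(\Pi)\le2m+2$. In both cases the inequality is strict. \qed

\begin{remark}\label{rem.72}
For $m=3$, both cases give $N(X)\le21N(Z)-72$.
\end{remark}

\section{The reduction}\label{S.reduction}

From now on, $X\subset\PP^7$ is a smooth cubic sixfold and $N:=N(X)>0$. The
\emph{distance} between two solids is
$\dist(\GL,\GL'):=3-\dim(\GL\cap\GL')$, where $\dim\varnothing=-1$. Solids at
distance $1$ are called \emph{adjacent}. We denote by $v_k(\GL)$ the number of
solids in $X$ at distance $k$ from $\GL$.

\subsection{The spherical code}

\begin{proposition}\label{prop.LP}
One has
\[
\frac{29}{315}\,N\le15+\frac1N\sum_{\GL\subset X}\bigl(3v_1(\GL)+v_2(\GL)\bigr).
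\]
\end{proposition}

\begin{proof}
Let $h$ be the hyperplane class. If $\GL\cap\GL'=\PP^{k-1}$, the excess bundle of
this intersection in $X$ has rank $k-1$ and total Chern class $(1+h)^k/(1+3h)$.
By the excess intersection formula \cite[\S6.3]{Fulton},
\[
[\GL]\cdot[\GL']=\tfrac13\bigl(1-(-2)^k\bigr),\qquad0\le k\le4.
\]
Hence, the product of the primitive classes $[\GL]-\frac13h^3$ and
$[\GL']-\frac13h^3$ is $-\frac13(-2)^k$. By the Hodge--Riemann relations, the space
of real primitive $(3,3)$-classes is negative definite. By \cite{Griffiths}, its
dimension is that of the degree $4$ part of the Jacobian ring of $F$, which is
$\binom84=70$. Changing the sign and rescaling, we obtain unit vectors
$u_\GL\in\R^{70}$ with
\[
u_\GL\cdot u_{\GL'}=\bigl(-\tfrac12\bigr)^{\dist(\GL,\GL')}.
\]
Their Gram matrix is positive semi-definite, of trace $N$ and rank at most $70$.
Therefore, the sum of its entries is nonnegative and the sum of their squares is
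at least $N^2/70$. The polynomial
\[
f(a):=(16a-1)(8a+1)=128a^2+8a-1
\]
takes values $135,27,9,0,0$ at $a=1,-\frac12,\frac14,-\frac18,\frac1{16}$. Summing
over all entries, we get
\[
\Bigl(\frac{128}{70}-1\Bigr)N^2\le135N+\sum_\GL\bigl(27v_1(\GL)+9v_2(\GL)\bigr).
\qedhere
\]
\end{proof}

\begin{remark}
Among the solids \eqref{eq.standard} one has $v_1=44$ and $v_2=636$, and both
sides of the inequality are equal to $783$.
\end{remark}

\subsection{Solids in a common $\PP^5$}\label{s.P5}
Two adjacent solids span a $\PP^4$, whose intersection with $X$ is reduced by
\eqref{eq.sing}. It consists of three solids, which we call a \emph{triangle}.

Let $B\cong\PP^5$ be a subspace of $\PP^7$. By \eqref{eq.sing}, a general
$\PP^3\subset B$ cuts a smooth cubic surface on $X$. The solids of $X$ contained
in $B$ cut distinct lines on this surface, and two of them are adjacent if and
only if the lines meet; otherwise, they are at distance~$2$. From the incidence
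relations of the $27$ lines (see \cite[Chapter 9]{Dolgachev}) we conclude that,
within~$B$,
\begin{itemize}
\item three pairwise adjacent solids form a triangle;
\item a solid not in a given triangle is adjacent to exactly one of its members.
\end{itemize}
If $\dist(\GL,\GL')=2$, then each common neighbor of $\GL$ and $\GL'$ lies in
their span $B$. Hence, the number $j(\GL,\GL')$ of common neighbors equals the
number of triangles in $B$ containing $\GL$.

\begin{lemma}\label{lem.three}
If $\GL_1,\GL_2,\GL_3\subset X\cap B$ are pairwise at distance $2$, then $\GL_1$
belongs to at least two triangles in $B$.
\end{lemma}

\begin{proof}
Choose a general flag $\PP^3\subset\PP^4\subset B$. The $\GL_i$ cut three skew
lines on the cubic surface $X\cap\PP^3$.

Suppose that the three solids share a line $\ell$. The three skew lines have three
common transversals in the cubic surface. The span of $\ell$ and such a
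transversal meets $X$ in three planes through $\ell$ and in a line outside their
union, so it lies in $X$. Thus, $\GL_1$ has at least three neighbors in $B$, as
required.

Suppose that they do not share a line. Then no quadric in $B$ contains the three
solids, and no quadric in $\PP^4$ contains their traces. Indeed, such a quadric
is bilinear in the equations of $\GL_1$ and $\GL_2$. It cannot have rank $2$, as
no two of the $\GL_i$ lie in a hyperplane. If it has rank $4$, its vertex, which
is $\GL_1\cap\GL_2$ or a general point thereof, lies in $\GL_3$, contrary to the
assumption.

Any three skew lines on a smooth cubic surface belong to a Steiner trihedral
pair. In other words, there are linear forms $l_i,l_i'$ vanishing on $\GL_i$ such
that the cubic
\[
F-l_1l_2l_3-l_1'l_2'l_3'
\]
vanishes on $\PP^3$. Its restriction to $\PP^4$ is the equation of $\PP^3$ times a
quadric containing the traces of the $\GL_i$; hence, it is zero. For the same
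reason, the cubic vanishes on $B$. Then $l_1=0$ and $l_1'=0$ are two triangles
containing $\GL_1$.
\end{proof}

\begin{corollary}\label{cor.thin}
If $\GL\subset B$ belongs to exactly $j\le1$ triangles in $B$, then at most $j+1$
solids in $B$ are at distance $2$ from $\GL$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.three}, these solids are pairwise adjacent. Three of them would
form a triangle with no member adjacent to $\GL$. If there are two, then the third
member of their triangle is adjacent to $\GL$, and $j=1$.
\end{proof}

\subsection{The weight of a solid}
Fix a solid $\GL\subset X$. A subspace $B\cong\PP^5$ containing $\GL$ is
\emph{thin} if it contains a solid of $X$ at distance $2$ from $\GL$ and at most
one triangle through $\GL$. Denote by
\begin{itemize}
\item $t=t(\GL)$ the number of triangles containing $\GL$, so that $v_1=2t$;
\item $n=n(\GL)$ the number of thin subspaces $B\supset\GL$;
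\item $\nu=\nu(\GL)$ the number of subspaces $B\supset\GL$ containing $27$ solids
of $X$.
\end{itemize}
The \emph{weight} of $\GL$ is
\[
\wt\GL:=2t^2+4t+n-24\nu.
\]

\begin{proposition}\label{prop.weight}
One has $29N\le315\bigl(15+\max_\GL\wt\GL\bigr)$.
\end{proposition}

\begin{proof}
Consider the ordered pairs $(\GL,\GL')$ at distance $2$, and let
$j:=j(\GL,\GL')$. Counting them by their common neighbors, we find that
\[
\sum_{(\GL,\GL')}j\le\sum_\GL2t(2t-2).
\]
Now fix $\GL$ and sum $1-\frac12j$ over $\GL'$, grouping the terms by the span $B$.
By Corollary~\ref{cor.thin}, a thin subspace contributes at most $1$. A subspace
with $27$ solids has $16$ terms with $j=5$, so it contributes $-24$. All other
terms are nonpositive. Adding the two estimates, we get
\[
\sum_\GL v_2\le\sum_\GL\bigl(2t(t-1)+n-24\nu\bigr).
\]
Since $3v_1=6t$, the statement follows from Proposition~\ref{prop.LP}.
\end{proof}

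\section{The discriminant}\label{S.discriminant}

\subsection{The quadric bundle}\label{s.bundle}
Fix a solid $\GL\subset X$ and coordinates $(x,y)\in\C^4\times\C^4$ such that
$\GL=\{y=0\}$. Write
\[
F(x,y)=A_y(x)+2b_y(x)+c_y,
\]
where $A$, $b$, $c$ are homogeneous of degree $1$, $2$, $3$ in $y$. The forms $A_y$
constitute a regular system $J$. We identify the space $\PP^3$ with the
coordinates $y$ and $\PP(J)$. One has $F(x,sy)=sM_y(x,s)$, where
\[
M_y(x,s):=A_y(x)+2s\,b_y(x)+s^2c_y
\]
is the quadric residual to $\GL$ in the span of $\GL$ and $y$. Consider the
surfaces
\[
\Delta:=\{\det M_y=0\},\qquad S:=\{\det A_y=0\}
\]
of degree $7$ and $4$, respectively.

\begin{lemma}\label{lem.discr}
Let $(Q,D)$ be either $(M,\Delta)$ or $(A,S)$.
\begin{enumerate}
\item The multiplicity of $D$ at $y$ equals $\dim\ker Q_y$, and it is at most $3$.
\item The surface $D$ is reduced, it has finitely many triple points, and all its
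double curves are ordinary.
\item A ruled component of $D$ is a plane or a cone. The kernel of $Q_y$ at a
general point of such a component is spanned by a vector in $\GL$, which is
constant along the plane or along each ruling of the cone.
\item If $\Delta$ contains a plane, then $\GL$ contains an Eckardt point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K:=\ker Q_y$, and let $\partial_\eta$ be the derivative with respect to $y$
in a direction $\eta\in\C^4$. For $v=(x,s)\in K$, put $\tilde v:=(x,sy)$; if $Q=A$,
take $s=0$. A direct computation shows that $dF(\tilde v)$ vanishes on $\GL$ and
\begin{equation}\label{eq.gradient}
dF(\tilde v)(0,\eta)=\partial_\eta Q_y(v).
\end{equation}
Since $X$ is smooth, the quadratic forms $\partial_\eta Q_y|_K$ have no common
zero. By Bertini's theorem, a general one is nondegenerate. Hence,
$\det Q_y\not\equiv0$, the multiplicity of $D$ at $y$ is $\dim K$, and the tangent
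cone is
\begin{equation}\label{eq.cone}
\det\bigl(\partial_\eta Q_y|_K\bigr)=0.
\end{equation}
If $\dim K$ is constant on a smooth locally closed subset $W\subset\PP^3$, then
$\partial_\eta Q_y|_K=0$ for all $\eta$ tangent to the affine cone over $W$. Thus,
$\dim K\le3-\dim W$. If $\dim K=2$ and $\dim W=1$, the forms $\partial_\eta Q_y|_K$
constitute a regular pencil, and \eqref{eq.cone} is a pair of distinct planes.
This proves (1) and (2).

At a smooth point of $D$, the tangent plane is $dF(\tilde v)$. Let $\lambda$ be a
general ruling of a ruled component. If the map $y\mapsto[\tilde v]$ has degree $k$
on $\lambda$, then the Gauss map of $D$ has degree $2k$ on $\lambda$, because $dF$
has no base points. On the other hand, the Gauss map of a ruled surface has degree
at most $1$ on a ruling. Hence, $k=0$, the point $[\tilde v]$ is constant along
$\lambda$ and therefore lies in $\GL$, and the component is developable. It is a
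plane, a cone, or the tangent surface of a space curve (see
\cite[\S10.4]{Dolgachev}). The last has a cuspidal edge and is ruled out by (2).
For a plane, $[dF(\tilde v)]$ is constant, and then so is $[\tilde v]$, as $dF$ is
finite. This proves (3).

Finally, if $(e,0)\in\ker M_y$ for all $y$ in a plane, then the derivative of $F$
along $e$ vanishes on the corresponding hyperplane in $\PP^7$. Thus, $e$ is an
Eckardt point.
\end{proof}

\subsection{Solids and the discriminant}\label{s.dictionary}
By Lemma~\ref{lem.discr}(1), one always has $\rank M_y\ge2$, and the triangles
containing $\GL$ correspond to the points of
\[
T:=\{y\mid\rank M_y=2\},
\]
which are the triple points of $\Delta$. Thus, $t=|T|$.

A subspace $B\cong\PP^5$ containing $\GL$ corresponds to a line
$\lambda\subset\PP^3$. If $B$ contains a solid $\GL'$ at distance $2$ from $\GL$,
then $\GL'$ cuts a plane on each quadric $M_y=0$, $y\in\lambda$. A quadric in
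$\PP^4$ containing a plane is singular; hence, $\lambda\subset\Delta$. We call
$\lambda$ \emph{thin} if so is $B$.

\begin{lemma}\label{lem.vertex}
If a component of $\Delta$ is a cone of degree at least $2$ and contains a thin
line, then the vertex of the cone belongs to $T$.
\end{lemma}

\begin{proof}
Otherwise, the vertex $y$ is a double point of $\Delta$, the component is a
quadric cone, and the tangent cone \eqref{eq.cone} has rank $3$. The thin line
$\lambda$ passes through $y$. Along $\lambda$ we have a holomorphic family of
three-dimensional isotropic subspaces, and the one over $y$ contains $K=\ker M_y$,
as $\rank M_y=3$. Extend a vector $v\in K$ to a section $v(y')$ of this family and
differentiate the identity $M_{y'}(v(y'))=0$. We obtain $\partial_\eta M_y|_K=0$
for $\eta$ tangent to $\lambda$. Hence, \eqref{eq.cone} has rank at most $2$, a
contradiction.
\end{proof}

\section{Counting triple points}\label{S.triple}

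In this section, we assume that $\GL$ contains no Eckardt points. The set $T$ is
contained in
\[
R:=\Sing S=\{y\mid\rank A_y\le2\},\qquad\dim R\le1.
\]
The points where $\rank A_y=1$ are called \emph{squares}. If $b_y$ does not vanish
on $\ker A_y$, then $\rank M_y=\rank A_y+2$. Hence,
\begin{equation}\label{eq.b}
b_y|_{\ker A_y}=0\quad\text{for each $y\in T$},
\end{equation}
and a square satisfying \eqref{eq.b} belongs to $T$. An irreducible curve
$\Gamma\subset R$ is called \emph{double} if \eqref{eq.b} holds at its general
point or, equivalently, if $\Gamma\subset\Sing\Delta$. Otherwise, it is
\emph{simple}. Let $\delta$ be the total degree of the double curves in $R$.

\begin{proposition}\label{prop.t}
One has $t\le16$. If $\Delta$ is irreducible, then
\begin{equation}\label{eq.392}
2t^2+4t-22\delta-24\nu\le392.
\end{equation}
\end{proposition}

The proof occupies the rest of this section.

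\subsection{Curves and planes}

\begin{lemma}\label{lem.curves}
The following statements hold.
\begin{enumerate}
\item A line in $R$ is spanned by two squares. If it is simple, it contains at
most two points of $T$. If it is double, it contains exactly five, and it
contributes $1$ to~$\nu$.
\item A simple curve of degree $k$ contains at most $4k$ points of $T$.
\item A union of double curves of total degree $k$ that passes through $\sigma$
squares contains at most $3k+\sigma$ points of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq.regular}, a pencil in $J$ has no fixed component. If all its
members are reducible, Bertini's theorem shows that it is a regular pencil of
binary forms, say $\langle x_1^2,x_2^2\rangle$. By \eqref{eq.b}, the coefficients
of $x_3$ and $x_4$ in $b_y$, which are quadratic in $y$, vanish at the triple
points. If they vanish identically, then $X\cap B$ is a cone, with a line as its
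vertex, over a cubic surface. This surface is smooth by \eqref{eq.sing}. Thus, $B$
contains $27$ solids and five triangles through $\GL$.

(2) One of the $3\times3$ minors of the matrix $(A_y\,|\,b_y)$ is a quartic that
does not vanish on the curve.

(3) Away from the squares, $A_y$ has rank $2$ and $b_y$ lies in its image. The
Schur complement $g:=c-A^{-1}(b)$ is then a regular section of $\cO(3)$, whose
zeros are the points of $T$. It suffices to show that $g$ has no poles over a
square in $T$, and that it has at most one pole, which is simple, over any other
square.

Near a square $y_0$, split off the nondegenerate part of $A_y$. There remain a
ternary form $A'_y$, with $A'_{y_0}=0$, and a linear form $b'_y$. By
\eqref{eq.gradient}, the linear part of $A'_y$ is a regular net. By
\eqref{eq.regular}, this net contains no pencil with a common factor, so that its
members of rank $1$ form a finite reduced scheme. Blowing up $y_0$, we conclude
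that the branches of $R$ at $y_0$ are smooth and have distinct tangents. On a
double branch with a local parameter $\tau$, we have $A'=\tau\,l(\tau)^2$ with
$l(0)\ne0$, and $b'=\beta(\tau)l(\tau)$. Thus, $g$ differs from $-\beta^2/\tau$ by a
regular function. If $y_0\in T$, then $\beta(0)=0$ and there is no pole. Otherwise,
the pole is simple and $l(0)$ is proportional to $b'_{y_0}\ne0$, which can happen
for one branch only.
\end{proof}

\begin{lemma}\label{lem.planes}
Let $P\subset S$ be a plane. Then $R\cap P$ is a cubic curve, and there is a conic
$\kappa\subset P$ containing $T\cap P$ and all double curves in $P$. In particular,
$P$ contains at most two double lines, and
\begin{enumerate}
\item if there are two, then $T\cap P$ consists of nine points on these lines;
\item if there is one, then at most two points of $T\cap P$ lie outside it;
\item if there are none, then $|T\cap P|\le6$, unless $\kappa$ is a smooth conic
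in $R$, in which case $|T\cap P|\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.discr}(3), the forms $A_y$, $y\in P$, have a common kernel vector
$e$. They constitute a regular net of ternary forms, whose discriminant is
$R\cap P$. Let $\kappa:=\{b_y(e)=0\}$. It is a conic, since $e$ is not an Eckardt
point.

Two double lines in $P$ meet at a square by Lemma~\ref{lem.squares}(1), and this
square satisfies \eqref{eq.b}; this gives (1). A smooth conic in $R\cap P$ passes
through at most two squares, since three squares span a triangle of lines in $R$.
The other bounds follow from B\'ezout's theorem and Lemma~\ref{lem.curves}.
\end{proof}

\subsection{The classification}
We say that $J$ \emph{splits} if $\GL=\GL_+\oplus\GL_-$, $\dim\GL_\pm=2$, and this
decomposition is orthogonal for all forms $A_y$.

\begin{lemma}\label{lem.nonsplit}
If $J$ does not split, then $t\le13$.
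\end{lemma}

\begin{proof}
\emph{Suppose that $S$ contains a plane $P$.} Completing a square, we have
$J=J'+\C(x_4^2+q)$, where $J'$ is a regular net and $q$ is a form, both in
$x_1,x_2,x_3$. The points of $R\smallsetminus P$ correspond to the forms of rank at
most $1$ in $q+J'$.

Let $q\notin J'$. If $\C q+J'\supset\Sym^2U$ with $\dim U=2$, then, completing
another square, we get $\C q+J'=\Sym^2U\oplus\C x_3^2$, and $J$ splits. Hence,
$|R\smallsetminus P|\le4$ by Lemma~\ref{lem.squares}(2), and $t\le9+4$ by
Lemma~\ref{lem.planes}.

Let $q\in J'$, so that we can take $q=0$. If $J'$ contains two squares
$x_1^2,x_2^2$, then $J$ splits for the same reason. Otherwise, the cubic $R\cap P$
contains no lines and is irreducible, and $R\smallsetminus P$ is either a point or
a part of one line in $R$. Thus, $t\le6+5$.

\emph{Suppose that $S$ is a union of two irreducible quadrics.} By
Lemma~\ref{lem.discr}, they are cones $Q_\pm$ with distinct vertices. Two general
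rulings $\lambda_\pm\subset Q_\pm$ are skew, and along $\lambda_\pm$ the forms $A_y$
have a constant kernel vector $v_\pm$. The value $A_y(v_+,v_-)$ vanishes on both
lines, hence for all $y$. Therefore, the spans $\GL_\pm$ of the vectors $v_\pm$ are
orthogonal for all $A_y$. By \eqref{eq.gradient}, we have $\dim\GL_\pm\ge2$, and
$\GL_+\cap\GL_-=0$ since $J$ is regular. Thus, $J$ splits.

\emph{Suppose that $S$ is irreducible.} If $R$ is finite, then $t\le10$, the degree
of the variety of quadrics of rank at most $2$ in $\PP^3$. Otherwise, let
$\Gamma\subset R$ be an irreducible curve. Its degree is at most $3$. A quartic
singular along a twisted cubic is ruled by its secants, which contradicts
Lemma~\ref{lem.discr}(1) and (3). If $\Gamma$ spans a plane $P$, then, for a general
$y\in\Gamma$, the forms on the tangent line to $\Gamma$ vanish on $\ker A_y$. Hence,
this kernel contains one of the finitely many base points of the net $P$. One such
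point lies in all these kernels, so that $P\subset S$, again a contradiction.

Thus, $\Gamma=\langle x_1^2,x_2^2\rangle$ is a line. It is the only curve in $R$, as
three squares would span a plane in $S$. Write
$A_y=y_1x_1^2+y_2x_2^2+y_3A_3+y_4A_4$, and let $A_y=ll'$ be a point of
$R\smallsetminus\Gamma$. The forms $x_1,x_2,l,l'$ are independent, as otherwise
$\Gamma$ and $y$ would span a plane in $S$. Hence, the $(x_3,x_4)$-block of $A_y$ is
nondegenerate, and its Schur complement vanishes. The two diagonal entries of this
complement determine $y_1,y_2$ in terms of $y_3,y_4$. The third entry gives a cubic
equation in $(y_3:y_4)$, which is nontrivial as $R\smallsetminus\Gamma$ is finite.
Thus, $t\le5+3$.
\end{proof}

\subsection{Split systems}\label{s.split}
Let $A_y=A_y^+\oplus A_y^-$. The forms $A_y^\pm$ span either a regular pencil or the
space of all binary forms. Accordingly, $Q_\pm:=\{\det A_y^\pm=0\}$ is a pair of
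planes or a cone, with the vertex $O_\pm:=\{A_y^\pm=0\}$ a line or a point. We have
$O_+\cap O_-=\varnothing$ and
\[
R=\Gamma\cup O_+\cup O_-,\qquad\Gamma:=Q_+\cap Q_-.
\]
The curve $\Gamma$ has degree $4$ and is reduced by Lemma~\ref{lem.discr}(2). The
squares are the points of $\Gamma\cap O_\pm$.

On a component of $\Gamma$ of degree $k$, the kernel of $A_y^\pm$ is spanned by a
vector $v_\pm$. The map $y\mapsto[v_\pm]$ has degree at most $k/2$, since
$v_\pm\otimes v_\pm$ is proportional to the adjugate of $A_y^\pm$, which is linear
in $y$. If the component is simple, one of the two sections $b_y(v_\pm)$ is nonzero.
Thus,
\begin{equation}\label{eq.simple}
\text{a simple component of $\Gamma$ of degree $k$ has at most $\tfrac52k$ points
of $T$}.
\end{equation}

Below, a case is said to be of \emph{type} $(t_0,\delta_0,\nu_0)$ if $t\le t_0$,
$\delta\ge\delta_0$, and $\nu\ge\nu_0$. We use Lemmas~\ref{lem.curves} and
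\ref{lem.planes} and the bound \eqref{eq.simple} without further reference.

\subsubsection{Two cones}
Each vertex is either a square or an isolated point of $R$. Hence,
$t\le3\delta+\frac52(4-\delta)+2$. Either $t\le13$, or we have type $(14,4,0)$.

\subsubsection{A cone and two planes missing its vertex}\label{ss.conics}
Let $Q_-=P_1\cup P_2$. The curve $\Gamma$ consists of two smooth conics
$\Gamma_i\subset P_i$, meeting at the two squares on the line $O_-$. If this line is
double, then $t\le5+2+2+1$. If the line and both conics are simple, then
$t\le2+5+5+1$.

Let $\Gamma_1$ be double. Then $T\cap P_1\subset\Gamma_1$ has at most $8$ points.
Suppose that $\Gamma_2$ is simple. On $\Gamma_2$, the section $b_y(v_-)$ has degree
$4$, as $v_-$ is constant, and $b_y(v_+)$ has degree at most $5$ and vanishes at
both points of $\Gamma_1\cap\Gamma_2$. Thus, at most four points of $T$ lie on
$\Gamma_2\smallsetminus\Gamma_1$, and $t\le8+4+1$.

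Suppose that both conics are double. They carry at most $14$ points of $T$. If the
vertex $O_+$ is not in $T$, we have type $(14,4,0)$. If it is, then $t\le15$ and
$\Delta$ is reducible. Indeed, on a general ruling of $Q_+$, the vector $v_+$ is
constant and the quadratic form $b_y(v_+)$ has three zeros, at $O_+$ and on the two
conics. Hence, this form vanishes and $Q_+\subset\Delta$.

\subsubsection{A cone and two planes, one passing through the vertex}
Here $R$ consists of a smooth conic $\Gamma_1\subset P_1$ and three lines $O_-$,
$L_1$, $L_2$ in $P_2$, and there are three squares. If $\Gamma_1$ is simple, then
$t\le5+|T\cap P_2|$. This gives either $t\le12$ or type $(14,2,2)$.

If $\Gamma_1$ is double, it contains $T\cap O_-$. Assuming that $i$ of the lines
$L_1,L_2$ are double, we have
\[
t\le3(2+i)+3+2(2-i)=13+i.
\]
Thus, either $t\le13$, or we have type $(14,3,1)$ or $(15,4,2)$.

\subsubsection{Four planes}
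The set $R$ is the union of the edges of a tetrahedron, and no face has three double
edges. Applying Lemma~\ref{lem.planes} to the faces that have a double edge, and
allowing two points on each remaining edge, we obtain the bounds in
Table~\ref{tab.tetrahedron}. In each case, either $t\le13$, or the type is
$(14,2,2)$, $(15,3,3)$, or $(16,4,4)$.

\begin{table}[ht]
\caption{Triple points on a tetrahedron}\label{tab.tetrahedron}
\begin{tabular}{lcl}
\hline
Double edges&$\delta$&Bound on $t$\\
\hline
none&$0$&$6\cdot2=12$\\
one edge&$1$&$5+2+2+2=11$\\
two adjacent edges&$2$&$9+2+2=13$\\
two opposite edges&$2$&$10+2+2=14$\\
three concurrent edges&$3$&$13$\\
a path of three edges&$3$&$13+2=15$\\
a cycle of four edges&$4$&$16$\\
\hline
\end{tabular}
\end{table}

\subsection{Proof of Proposition~\ref{prop.t}}
By Lemma~\ref{lem.nonsplit} and \S\ref{s.split}, we always have $t\le16$. If
$t\le13$, the left-hand side of \eqref{eq.392} is at most $390$. Apart from the
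reducible case in \S\ref{ss.conics}, there remain the types
\[
(14,4,0),\quad(14,2,2),\quad(14,3,1),\quad(15,4,2),\quad(15,3,3),\quad(16,4,4),
\]
for which it is at most $360$, $356$, $358$, $374$, $372$, $392$, respectively. \qed

\section{Proofs of the principal results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.free}}\label{proof.free}
We show that $\wt\GL\le763$ for each solid $\GL\subset X$. Recall from
\S\ref{s.dictionary} that $n$ is the number of thin lines in $\Delta$.

Let $\Delta$ be irreducible. It has no points of multiplicity $7$, so that it is not
ruled, by Lemma~\ref{lem.discr}. A double line in $R$ is not thin, by
Lemma~\ref{lem.curves}(1). Hence, Lemma~\ref{lem.flecnodal} gives
$n\le371-22\delta$, and Proposition~\ref{prop.t} implies that
\[
\wt\GL\le371+392=763.
\]

Let $\Delta$ be reducible. By Lemma~\ref{lem.discr}, it contains no planes, and each
ruled component is a cone of degree $2$ or $3$. Such a cone contains at most $30$
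thin lines. Indeed, if it contains any, then, by Lemma~\ref{lem.vertex}, its vertex
corresponds to a triangle $\{\GL,\GL_1,\GL_2\}$, and this triangle lies in each of
the subspaces $B$ in question. A solid in $B$ at distance $2$ from $\GL$ is adjacent
to $\GL_1$ or $\GL_2$. Hence, $B$ is spanned by $\GL$ and another triangle through
$\GL_1$ or $\GL_2$. By Proposition~\ref{prop.t} applied to these two solids, there
are at most $2\cdot15$ such triangles.

A non-ruled component of degree $3$, $4$, or $5$ contains at most $27$, $80$, or
$155$ lines, respectively, by Lemma~\ref{lem.flecnodal}. The degrees of the
components are $(2,5)$, $(3,4)$, or $(2,2,3)$. Hence, $n\le30+155$ and, since
$t\le16$,
\[
\wt\GL\le576+185=761.
\]

Now, Proposition~\ref{prop.weight} gives $N\le315\cdot778/29<8451$. \qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
In view of Theorem~\ref{th.free}, we can assume that $X$ has an Eckardt point. Let
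$Z$ be the corresponding cubic fourfold. If $Z$ is not the Fermat cubic, then
Theorems~\ref{th.DIO} and \ref{th.Eckardt} give $N(X)\le21\cdot357=7497$. If $Z$ is
the Fermat cubic and $X$ is not, then $N(X)\le21\cdot405-72=8433$ by
Remark~\ref{rem.72}. Finally, the Fermat sixfold has Eckardt points, so it contains
at most $21\cdot405=8505$ solids, and \eqref{eq.standard} provides that many. \qed

\end{document}
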